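\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\GS}{\Sigma}
\newcommand{\SxS}{S^1\times S^2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\bch}{bch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Vanishing theorems for finite type invariants of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the theory of Goussarov and Habiro, the invariants of degree zero of
a closed oriented 3--manifold are its first homology and its linking
pairing. We show that after a connected sum with one copy of $\SxS$,
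the rational finite type invariants of all degrees carry no further
information. The same is true for every manifold which contains the
product of a circle and a one-holed surface of genus two, and so for
every Seifert manifold over an orientable base of genus at least two.
In particular, there are aspherical manifolds of unbounded simplicial
volume which share all their rational finite type invariants. The proof
treats an invariant as a formal integral and uses the invariance of
Haar measure. With torsion coefficients the theorem fails at every
prime $p\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariant polynomials}
When a group acts on a vector space, the invariant polynomials need not
separate the orbits. The extreme case is Hilbert's null cone, the set
of points at which every invariant polynomial has the same value as at
the origin.

Finite type invariants are invariant polynomials of a similar kind.
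A closed 3--manifold is presented by a framed link, and a finite type
invariant is, roughly, a polynomial in the Kontsevich integral of the
link which is unchanged by Kirby moves. In this paper we show that the
rational theory has a large null cone as soon as the first Betti number
is positive.

\subsection{Finite type invariants of 3--manifolds}
Goussarov \cite{Gu} and Habiro \cite{Ha} defined finite type invariants
for arbitrary 3--manifolds. Garoufalidis, Goussarov and Polyak
\cite{GGP} developed the theory by means of a calculus of clovers, and
compared it with the earlier theories for homology spheres. See
\cite{Mas} for a survey. A basic question is how much of a manifold
these invariants see.

For homology spheres, the rational invariants are those derived from
the invariant of Le, Murakami and Ohtsuki \cite{LMO,Le}. Bar-Natan and
Lawrence \cite{BL} showed that this invariant separates the Seifert
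integer homology spheres, and found lens spaces which it does not
separate. For $b_1>0$ it reduces to classical invariants \cite{GH,HB}
and is not universal, so it does not bound the strength of the theory.
In this case Garoufalidis \cite{Ga} found an additional relation in the
graded spaces, the \emph{brane relation}, which comes from closed
surfaces. It shows that a clover which misses a non-separating sphere
is trivial modulo clovers of higher degree. The latter do meet the
sphere, however, so this observation cannot be iterated.

The paper has two goals:
\begin{itemize}
\item To determine the rational invariants of all degrees on manifolds
with a non-separating sphere (Section \ref{sec_sphere}).
\item To do the same for a large class of aspherical manifolds (Section
\ref{sec_seifert}).
\end{itemize}

Our tools are the formal Gaussian integration of Bar-Natan,
Garoufalidis, Rozansky and Thurston \cite{BGRT}, the wheels theorem
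\cite{BLT}, and the universality theorem of Habegger \cite{Hb} and of
Cheptea, Habiro and Massuyeau \cite{CHM}. Section \ref{sec_integral}
adapts arguments of \cite{BGRT} to degenerate linking matrices, and the
relation obtained there is a form of the brane relation. The new steps
are the exact identities of Sections \ref{sec_sphere} and
\ref{sec_seifert}.

\subsection{Y--graphs and the filtration $\cF_n$}
All 3--manifolds are oriented and connected. A \emph{Y--graph} $G$ in
$M$ is a framed graph which consists of a tripod with a loop at each of
its three ends. Surgery on $G$ removes a genus 3 neighborhood of $G$
and glues it back by the Borromean homeomorphism; see \cite{GGP}.
A \emph{Y--link} is a union of disjoint Y--graphs. Two manifolds are
\emph{Y--equivalent} if they differ by surgery on a Y--link. By a
theorem of Matveev \cite{Ma}, closed manifolds are Y--equivalent if and
only if there is an isomorphism of their first homology groups which
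preserves the linking pairing.

Fix a Y--equivalence class, and let $\cF_0$ be the free abelian group
on the homeomorphism types in it. For a Y--link $G$ in $M$ put
$$[M,G]=\sum_{G'\subset G}(-1)^{|G'|}M_{G'},$$
where $M_{G'}$ is the result of surgery on $G'$. Let $\cF_n$ be spanned
by all $[M,G]$ with $|G|\ge n$. It is enough to use a single manifold
$M$ of the class, since
$[M_{G_0},G]=\sum_{G'\subset G_0}(-1)^{|G'|}[M,G'\cup G]$.
An invariant with values in an abelian group has \emph{degree at most}
$d$ if it vanishes on $\cF_{d+1}$. We call it \emph{rational} if the
group is a vector space over $\Q$. This includes all invariants with
values in $\Z$ or $\mathbb C$.

\subsection{The main results}
Let $\GS_g$ be the closed orientable surface of genus $g$, and let
$\GS_{g,1}$ be the complement of an open disc in it. Call a closed
3--manifold \emph{degenerate} if it contains a non-separating
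2--sphere, or a submanifold homeomorphic to $\GS_{2,1}\times S^1$.

\begin{thm}\label{thm_main}
Two degenerate manifolds with isomorphic first homology and linking
pairing have the same rational finite type invariants of all degrees.
\end{thm}

Thus on degenerate manifolds every rational invariant agrees with an
invariant of degree zero. In particular, the connected sum with $\SxS$
maps $\cF_1$ into $\bigcap_n(\cF_n\otimes\Q)$.

\begin{cor}\label{cor_main}
Rational finite type invariants do not distinguish:
\begin{itemize}
\item[(a)] $\SxS$ from $P\#(\SxS)$, for any integer homology sphere $P$;
\item[(b)] $\GS_g\times S^1$ from $\#^{2g+1}(\SxS)$, for any $g\ge2$;
\item[(c)] any two Y--equivalent Seifert manifolds over orientable
bases of genus at least two.
\end{itemize}
Every Y--equivalence class with $b_1\ge1$ contains manifolds of
unbounded simplicial volume which share all rational finite type
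invariants. If $b_1\ge4$, they can be chosen aspherical.
\end{cor}

Neither hypothesis can be dropped. Genus one is not enough, since the
square of the triple cup product has degree two and separates $T^3$
from $\#^3(\SxS)$. As for the coefficients, the work of Cochran and
Melvin \cite{CM} leads to the following contrast.

\begin{thm}\label{thm_torsion}
Let $P$ be the Poincar\'e sphere. The element $P\#(\SxS)-\SxS$ has
finite order in $\cF_0/\cF_n$ for every $n$. Each prime $p\ge5$ divides
this order when $n$ is large enough.
\end{thm}

Its proof also shows that for $b_1>0$ the quantum $SO(3)$ invariants
are determined by finite type invariants, but not by rational ones.

All our examples are reducible or toroidal and have $b_1>0$. We do not
decide whether rational invariants separate hyperbolic manifolds, and
the results say nothing about the separation of homology spheres.

\section{Calculus of Gaussians}\label{sec_calculus}
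In this section we fix notation and state the known results which we
use.

\subsection{Diagrams}
Let $X$ be a finite set of colors. A \emph{diagram} is a uni-trivalent
graph with a cyclic order at each trivalent vertex and a color on each
leg. We consider formal series of diagrams with rational coefficients,
modulo the AS and IHX relations. The product is the disjoint union.
The \emph{degree} of a diagram is its number of trivalent vertices.
A \emph{strut} is a component of degree zero. Let $\cB(X)$ be the space
of series of diagrams without struts. It has finite dimension in each
degree.

We write diagrams as if they were tensors on a metrized Lie algebra.
A rooted tree is a Lie word in the colors, and $(e,e')$ is obtained by
joining the roots of $e$ and $e'$. So $(x,x')$ is a strut and
$(x,[x',x''])$ is a tripod. A wheel with spokes $e_1,\dots,e_n$ is
written $\tr(\ad_{e_1}\cdots\ad_{e_n})$. The relations AS and IHX say
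that the bracket is a Lie bracket and that $(\,,)$ is invariant.

For $S\subset X$, let $\langle D,D'\rangle_S$ be the sum of all ways of
gluing all $S$--colored legs of $D$ to all $S$--colored legs of $D'$,
with matching colors. We use it only when one of $D,D'$ has no struts
with both ends in $S$. Gluing along disjoint sets of colors may be done
in either order.

A \emph{field} is a series $\xi$ of diagrams, each of which has exactly
one leg with an extra color $*$. For $y\in X$, the \emph{divergence}
$\dv_y\xi$ is the sum of all ways of gluing this leg to a $y$--leg of
the same diagram. If $e$ is a rooted tree, then
\begin{equation}\label{eq_leibniz}
\dv_y\big((*,e)\,D\big)=D\,\dv_y(*,e)+\partial_eD,
\end{equation}
where $\partial_eD$ is the sum of all ways of replacing one $y$--leg of
$D$ by $e$.

\subsection{Gaussian integration}
For a symmetric matrix $A$ indexed by $X$ put
$$\gamma_A=\exp\Big(\frac12\sum_{x,x'}A_{xx'}(x,x')\Big).$$
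A \emph{Gaussian} is a product $G=\gamma_AF$, where $A$ has integer
entries and $F\in\cB(X)$. A color $y$ is \emph{null} if $A_{yx}=0$ for
all $x\in X$. A subset $S\subset X$ is \emph{unimodular} if the
submatrix $A_S$ is invertible over $\Z$. In this case write
$G=\gamma_{A_S}G_0$ and, following \cite{BGRT}, put
$$\int_SG=\big\langle\gamma_{-A_S^{-1}},G_0\big\rangle_S.$$
The result is a Gaussian $\gamma_{A'}F'$ on $X\smallsetminus S$. Here
$A'$ is the Schur complement of $A_S$, and $F'$ is obtained from $F$ by
the following rule. Join some of the $S$--legs in pairs, in all ways,
with weights given by $-A_S^{-1}$. For the remaining $S$--legs
substitute the solution of the linear equations
$\sum_xA_{sx}\,x=0$, $s\in S$. The map $F\mapsto F'$ is linear and
preserves the degree.

\subsection{The Kontsevich integral}
Fix an even rational associator. Let $Z$ be the Kontsevich integral of
framed oriented parenthesized tangles, with a factor $\nu^{1/2}$ at
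each cup and cap, where $\nu$ is the value of the unknot. Let $\chi$ be
the symmetrization map, which attaches the legs of each color to the
corresponding strand.

\begin{itemize}
\item[(K1)] \emph{Products} \cite{BGRT}. Joining two strands $x_1,x_2$
into one strand $y$ corresponds under $\chi$ to the map
$$m_y^{x_1x_2}G=\big\langle
G,\exp\big(y,\bch(x_1,x_2)\big)\big\rangle_{\{x_1,x_2\}},$$
where $\bch(x_1,x_2)=\log(e^{x_1}e^{x_2})$.
\item[(K2)] \emph{Cables} \cite{LM}. The invariant $Z$ commutes with
doubling a component of a tangle, and with reversing its orientation.
\item[(K3)] \emph{Wheels} \cite{BLT}. Put
$$h(s)=\log\frac{\sinh(s/2)}{s/2},\qquad
\Omega=\exp\big(\tfrac12\tr h(\ad_y)\big).$$
Let $\widehat\Omega(D)$ be the sum of all ways of gluing all legs of
$\Omega$ to some legs of $D$. Then $\nu=\chi(\Omega)$, the map
$\chi\circ\widehat\Omega$ is multiplicative on diagrams of one color,
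and $\widehat\Omega(\Omega)=\langle\Omega,\Omega\rangle_y\,\Omega$.
\end{itemize}
It follows from (K3) that
\begin{equation}\label{eq_unknot}
\chi^{-1}(\nu^2)=\langle\Omega,\Omega\rangle_y^{-2}\;
\widehat\Omega(\Omega^2).
\end{equation}

A \emph{dotted presentation} of a framed link $L\subset S^3$ is a
decomposition into elementary parenthesized tangles, with one point on
each component, placed between two of the tangles. Cutting $L$ at the
dots, we may apply $\chi^{-1}$ to $Z(L)$. Let $L^\nu$ indicate an extra
factor $\nu$ on each component. Let $U_\pm$ be the integral of
$\chi^{-1}Z(L^\nu)$ for the $\pm1$--framed unknot; it is a series of
closed diagrams with constant term 1. For a symmetric matrix $A$ with
$\sigma_+$ positive and $\sigma_-$ negative eigenvalues put
$U_A=U_+^{\sigma_+}U_-^{\sigma_-}$. If $A$ is the linking matrix of
$L$, then
$$z(L)=U_A^{-1}\,\chi^{-1}Z(L^\nu)$$
is a Gaussian with matrix $A$. It depends on the dots.

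\subsection{Bottom tangles}
A \emph{bottom tangle} $T$ is a collection of framed oriented arcs in
an integer homology cube, each with two adjacent endpoints on the
bottom face. The arcs are indexed by an ordered set $X$. We
parenthesize the two ends of each arc together, and group these pairs
from the left. Closing each arc by a small cup gives a link in a
homology sphere. Denote by $M_T$ the result of surgery on this link.

The invariant $Z$ extends to tangles in homology cubes, and remains
multiplicative under stacking and juxtaposition. We need two facts
about this extension.

\begin{itemize}
\item[(K4)] \emph{Surgery} \cite{BGRT}, \cite[Section 3]{CHM}. Let $T$
be obtained from a tangle $T_0\cup J$ by surgery on a link $J$ with a
unimodular linking matrix $B$. Then
$$\chi^{-1}Z(T)=U_B^{-1}\int_J\chi^{-1}Z(T_0\cup J^\nu),$$
wherever the components of $J$ are cut.
\item[(K5)] \emph{Universality} \cite{Hb}, \cite[Section 7]{CHM}. The
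bottom tangles with a given linking matrix $A$ form one class under
surgery on Y--links in their complements. Filter their span as above,
and write $\chi^{-1}Z(T)=\gamma_AF(T)$. For each $d$, the map
$T\mapsto F(T)$ induces an isomorphism from
$(\cF_0/\cF_{d+1})\otimes\Q$ to the quotient of $\cB(X)$ by the
diagrams of degree greater than $d$.
\end{itemize}

For a bottom tangle with linking matrix $A$ put
$$z(T)=U_A^{-1}\,\chi^{-1}\big(\nu^{3/2}Z(T)\big),$$
with the factor $\nu^{3/2}$ on every arc. In the standard cube this is
the value of $z$ on the closure of $T$, dotted at the closing cups. By
(K1), the extra factors change $F(T)$ by a linear map which is the
identity plus terms of higher degree. So (K5) holds for $z$ as well.

If $S\subset X$ is unimodular, let $T/S$ be the bottom tangle obtained
by closing the arcs in $S$ and doing surgery on them. The numbers
$\sigma_\pm$ of $A$ are the sums of those of $A_S$ and of its Schur
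complement. Therefore (K4) gives
\begin{equation}\label{eq_surgery}
z(T/S)=\int_Sz(T).
\end{equation}

\section{Finite type invariants as formal integrals}\label{sec_integral}
From here to the end of Section \ref{sec_seifert}, $v$ is a rational
invariant of closed manifolds of degree at most $d$. If it is given on
one Y--equivalence class, we extend it by zero.

\subsection{The functional $W$}
The function $T\mapsto v(M_T)$ has degree at most $d$ on the bottom
tangles with a given linking matrix. By (K5), there is a unique
function $W$ on Gaussians such that $W(\gamma_AF)$ is linear in $F$,
ignores the terms of $F$ of degree greater than $d$, and satisfies
\begin{equation}\label{eq_W}
v(M_T)=W(z(T)).
\end{equation}
For the moment the set of colors is ordered. One may think of $W$ as an
integral over all the colors, which makes sense even when $A$ is
singular.

\begin{lem}\label{lem_fubini}
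If $G$ is a Gaussian and $S$ is unimodular, then $W(G)=W(\int_SG)$.
\end{lem}

\begin{proof}
For $G=z(T)$ this follows from \eqref{eq_surgery} and \eqref{eq_W},
since $M_{T/S}=M_T$. For $G=\gamma_AF$ both sides are linear in $F$ and
ignore the terms of degree greater than $d$. The general case now
follows from (K5).
\end{proof}

\subsection{Integration by parts}
Call a field \emph{$y$--admissible} if its only struts are of the form
$(*,x)$ with $x\ne y$.

\begin{lem}\label{lem_parts}
The function $W$ has the following properties.
\begin{itemize}
\item[(a)] It does not depend on the order of the colors.
\item[(b)] If $\xi$ is a field without struts, then
$W(\dv_y(\gamma_A\xi))=0$ for every color $y$.
\item[(c)] If $y$ is null and $\xi$ is $y$--admissible, then
$W(\gamma_A\dv_y\xi)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Add two new colors $\alpha$ and $y'$, anywhere in the order, and
consider the factor $\gamma=\gamma_A\exp(\alpha,y-y')$. Both
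$\{\alpha,y'\}$ and $\{\alpha,y\}$ are unimodular for its matrix. On
diagrams without $y'$--legs and with at most one $\alpha$--leg, the two
integrations act as follows.
\begin{itemize}
\item Integration over $\{\alpha,y'\}$ sets $\alpha=0$.
\item Integration over $\{\alpha,y\}$ either glues the $\alpha$--leg to
a $y$--leg with weight $-1$, or replaces $\alpha$ by
$-\sum_xA_{yx}\,x$. It then renames $y$ as $y'$. Two $y$--legs are
never glued.
\end{itemize}
By Lemma \ref{lem_fubini}, the two results have the same value of $W$.

Applying this to $\gamma F$ with $F\in\cB(X)$, we see that $y$ may be
moved to any place in the order. This proves (a). Next apply it to
$\gamma\xi$, with the leg $*$ colored by $\alpha$. The first integral
is zero and the second is $-\dv_y(\gamma_A\xi)$, up to the renaming.
This proves (b).

In (c) it remains to treat $\xi=(*,x)D$ with $D\in\cB(X)$. Use
$\gamma_A\exp(\alpha,y-y'-nx)\,D$ with $n\in\Z$. As $y$ is null, the
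two integrals give
$$W(\gamma_AD)=W\big(\gamma_A\,D|_{y\mapsto y+nx}\big).$$
The right side is a polynomial in $n$, so its linear coefficient
vanishes. This coefficient is $W(\gamma_A\dv_y\xi)$.
\end{proof}

\subsection{Moving the dots}

\begin{lem}\label{lem_dots}
For every dotted presentation of a framed link $L\subset S^3$ we have
$v(S^3_L)=W(z(L))$.
\end{lem}

\begin{proof}
For the closure of a bottom tangle this is \eqref{eq_W}. Any two dotted
presentations of $L$ are related by local moves away from the dots,
which preserve $z(L)$, and by moving a dot along its component; compare
\cite{BGRT}. So it suffices to consider two positions of the dot on a
component $y$.

Cut $y$ at both positions into arcs $x_1,x_2$. The two values of $z(L)$
are then $m_y^{x_1x_2}G$ and $m_y^{x_2x_1}G$, where $G$ is an
exponential of struts times a series without struts. Put
$b_\epsilon=e^{-\epsilon\ad_{x_1}}\bch(x_1,x_2)$, so that
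$b_0=\bch(x_1,x_2)$ and $b_1=\bch(x_2,x_1)$. Since
$\tr\ad_{x_1}=0$, formula \eqref{eq_leibniz} gives
$$\frac{d}{d\epsilon}\,e^{(y,b_\epsilon)}
=(b_\epsilon,[x_1,y])\,e^{(y,b_\epsilon)}
=\dv_y\Big((*,[x_1,y])\,e^{(y,b_\epsilon)}\Big).$$
Pair this with $G$ along $x_1,x_2$, and integrate over
$0\le\epsilon\le1$; in each degree the integrand is a polynomial in
$\epsilon$. By (K1), the difference of the two values of $z(L)$ has the
form $\dv_y(\gamma_A\xi)$, where $\xi$ has no struts. Now apply Lemma
\ref{lem_parts}(b).
\end{proof}

\section{Manifolds with a non-separating sphere}\label{sec_sphere}

\subsection{Plan of the proof}
By \eqref{eq_unknot}, a summand $\SxS$ contributes a null color $y$
and, up to closed diagrams and a divergence, the factor $\Omega^2$. For
a Lie group, $\Omega^2$ is the density of Haar measure in exponential
coordinates, so the left and right invariant vector fields have zero
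divergence with respect to it. A trivalent vertex is the Cartan
3--form. Near the identity this form is exact, and hence the vertex
times $\Omega^2$ is a divergence.

We first prove this identity for diagrams. We then use it to remove
every diagram which has a vertex and no $y$--legs.

\subsection{The vertex is a divergence}
Put
$$k(s)=\frac s2\coth\frac s2=1+sh'(s).$$
The series $k$ is even, and its derivative $k'$ is odd. For a Lie
group, $k(\ad_y)a$ is the average of the left and right invariant
fields of $a$. The form $(a,k'(\ad_y)a')$ plays the part of the
standard primitive of the Cartan form; compare \cite{AMM}.

\begin{lem}\label{lem_vertex}
Let $a_1,a_2,a_3$ be colors different from $y$, and put
$$\xi_0=-2\,\Omega^2\sum_{\mathrm{cyc}}
\big(*,k(\ad_y)a_1\big)\,\big(a_2,k'(\ad_y)a_3\big),$$
where the sum is over the cyclic permutations of the indices. Then
$$\dv_y\xi_0=\Omega^2\,(a_1,[a_2,a_3]).$$
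\end{lem}

\begin{proof}
Let $a\ne y$ be a color. For $j\ge1$ the operator $\ad_{\ad_y^ja}$ is a
commutator with $\ad_y$, and so $\tr(\ad_y^i\ad_{\ad_y^ja})=0$. Hence
for $n\ge1$
$$\dv_y(*,\ad_y^na)=-\sum_{i+j=n-1}\tr(\ad_y^i\ad_{\ad_y^ja})
=-\tr(\ad_y^{n-1}\ad_a).$$
With $e=k(\ad_y)a$ this gives $\dv_y(*,e)=-\tr(h'(\ad_y)\ad_a)$. For
the same reason
$$\partial_e\Omega^2=\Omega^2\tr(h'(\ad_y)\ad_e)
=\Omega^2\tr(h'(\ad_y)\ad_a).$$
By \eqref{eq_leibniz} the field $\Omega^2(*,e)$ has zero divergence.
Therefore
\begin{equation}\label{eq_div0}
\dv_y\xi_0=-2\,\Omega^2\sum_{\mathrm{cyc}}
\partial_{k(\ad_y)a_1}\big(a_2,k'(\ad_y)a_3\big).
\end{equation}

Let $Y=(a_1,[a_2,a_3])$. Let power series in $s_1,s_2,s_3$ act on $Y$,
with $s_i$ applying $\ad_y$ to $a_i$. By IHX, $s_1+s_2+s_3$ acts as
zero. We have
$$\partial_{a_1}(a_2,\ad_y^na_3)
=\sum_{i+j=n-1}\big((-\ad_y)^ia_2,[a_1,\ad_y^ja_3]\big)
=-\frac{s_3^n-(-s_2)^n}{s_2+s_3}\,Y.$$
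Since $k'$ is odd, \eqref{eq_div0} becomes
$\dv_y\xi_0=2\,\Omega^2\cdot RY$, where
$$R=\sum_{\mathrm{cyc}}k(s_1)\,\frac{k'(s_2)+k'(s_3)}{s_2+s_3}.$$

It remains to show that $R=1/2$ on the plane $s_1+s_2+s_3=0$. Put
$c_i=\coth(s_i/2)$. On this plane the addition formula for $\coth$
reads $c_1c_2+c_2c_3+c_3c_1=-1$, which implies
$c_1^2-1=(c_1+c_2)(c_1+c_3)$. Also
$$\frac{k(s_1)}{s_2+s_3}=-\frac{c_1}2,\qquad
k'(s_1)=\frac{c_1}2-\frac{s_1}4(c_1^2-1).$$
Thus
\begin{align*}
R&=-\frac12\sum_{\mathrm{cyc}}k'(s_1)(c_2+c_3)\\
&=-\frac12(c_1c_2+c_2c_3+c_3c_1)
+\frac18(s_1+s_2+s_3)\prod_{i<j}(c_i+c_j)=\frac12.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor_kill}
Let $y$ be a null color, and let $D$ be a non-empty diagram without
struts and without $y$--legs. Then $W(\gamma_AD\,\Omega^2)=0$.
\end{cor}

\begin{proof}
Choose a trivalent vertex of $D$. Remove a small tripod around it, and
glue in $\xi_0$ along the legs $a_1,a_2,a_3$. Call the resulting field
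$\xi$. Since $D$ has no $y$--legs, Lemma \ref{lem_vertex} gives
$\dv_y\xi=D\,\Omega^2$.

As $k'(0)=0$, the only struts of $\xi_0$ are the $(*,a_i)$. After the
gluing, such a strut either becomes part of a component with a vertex,
or becomes $(*,x)$, where $x$ is the color of a leg of $D$. So $\xi$ is
$y$--admissible, and Lemma \ref{lem_parts}(c) applies.
\end{proof}

\subsection{One stabilization}

\begin{thm}\label{thm_sphere}
If $M$ and $M'$ are closed and Y--equivalent, then
$$v\big(M\#(\SxS)\big)=v\big(M'\#(\SxS)\big).$$
\end{thm}

\begin{proof}
Write $M=M_T$ and $M'=M_G$, where $G$ is a Y--link in $M$. The exterior
of $T$ is the complement in $M$ of a neighborhood of a graph, so we may
isotope $G$ into it. Surgery on $G$ then gives a bottom tangle $T'$
with the same linking matrix $A$ and with $M_{T'}=M'$. It is therefore
enough to show that $v(M_T\#(\SxS))$ depends only on $A$.

Add to $T$ a split 0--framed trivial arc of color $y$. This color is
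null. By \eqref{eq_W} and \eqref{eq_unknot},
$$v\big(M_T\#(\SxS)\big)=W\big(z(T)\,\chi^{-1}(\nu^2)\big)
=W\big(\gamma_AF\,\widehat\Omega(\Omega^2)\big),$$
where $F$ has no struts, no $y$--legs, and constant term 1.

Consider a non-empty diagram in the series $\Omega$. Gluing all its
legs to $\Omega^2$ is the same as gluing all but one of them, coloring
the last one by $*$, and taking the divergence. Hence
$\widehat\Omega(\Omega^2)-\Omega^2$ is the divergence of a field
without struts, and so is its product with $F$. By Lemma
\ref{lem_parts}(c) and Corollary \ref{cor_kill},
$$W\big(\gamma_AF\,\widehat\Omega(\Omega^2)\big)
=W(\gamma_AF\,\Omega^2)=W(\gamma_A\Omega^2).$$
The last expression depends only on $A$.
\end{proof}

\section{Manifolds with a Seifert piece of genus two}\label{sec_seifert}

\subsection{Plan of the proof}
Let $K$ be a framed knot in a closed manifold $M$. Denote by $M[K]$ the
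result of replacing its neighborhood $D^2\times S^1$ by
$\GS_{2,1}\times S^1$. Every closed manifold which contains
$\GS_{2,1}\times S^1$ has this form. We will prove:

\begin{thm}\label{thm_seifert}
For every framed knot $K\subset M$ we have
$$v(M[K])=v\big(M\#\,\#^4(\SxS)\big).$$
\end{thm}

We present $M[K]$ by surgery on two Bing doubles. We do not compute
their Kontsevich integral. Instead we use Lemma \ref{lem_fubini} to
replace it by an explicit exponential. This exponential has a symmetry,
by which one handle of $\GS_{2,1}$ removes the contribution of the
other. What remains does not involve the colors of the second handle,
and is a divergence up to a constant.

\subsection{Bing doubles}
Start with two antiparallel vertical strands. Replace them by a cap
$a_1$ below and a cup $a_2$ above, and add a circle $b$ which goes once
around the two horizontal arcs. Call this tangle $\Theta$; all its
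framings are zero. If the cup is part of a surgery component, then
surgery on this component and on $b$ restores the two strands. This is
a handle slide followed by a cancellation, as in the move $K_3$ of
\cite{GGP}.

The closure of $\Theta$ in a solid torus is the Bing double of the
core. Surgery on it turns $D^2\times S^1$ into $\GS_{1,1}\times S^1$;
this is the usual presentation of $T^3$ by the Borromean rings, with
one component drilled out. So $M[K]$ is obtained by surgery on the Bing
doubles of two parallel copies of $K$.

Put a dot on $b$, multiply $Z(\Theta)$ by $\nu$ on $a_2$ and on $b$,
and apply $\chi^{-1}$. Denote the result by $\theta(a_1,a_2,b)$. Its
strut part is $\exp(\pm(b,a_1-a_2))$.

\begin{lem}\label{lem_identity}
For new colors $u$ and $t$,
$$\int_{\{a,b\}}m_a^{a_1a_2}\Big(e^{(a_1,t)}\,\theta(u,a_2,b)\Big)
=U_+U_-\,e^{(u,t)}.$$
\end{lem}

\begin{proof}
Let $T$ be a bottom tangle with two 0--framed arcs, colored $a_1$ and
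$t$, of linking number one. Put $G(a_1,t)=\chi^{-1}Z(T)$. Attach
$\Theta$ below the first arc, and color its cap by $u$. The first arc
and the cup form a closed component $a$. Surgery on $a\cup b$ gives
back $T$, so by (K1) and (K4)
$$\int_{\{a,b\}}m_a^{a_1a_2}\big(G(a_1,t)\,\theta(u,a_2,b)\big)
=U_+U_-\,G(u,t).$$
Write $G=e^{(a_1,t)}F$. Both sides are linear in $F$ and do not lower
the degree. By (K5) the equality holds for all $F$, and we take $F=1$.
\end{proof}

\subsection{An explicit integrand}
Write $M=S^3_L$, with $K$ in the complement of $L$. Let $X$ be the set
of components of $L$, and let $A$ be its linking matrix.

\begin{prop}\label{prop_model}
There is a Gaussian $\mu$ on $X\cup\{w\}$, with constant term 1 and
with matrix equal to $A$ on $X$, such that
$$v(M[K])=W\big(\langle\mu,EE'\rangle_w\big).$$
Here
$$E=\exp\big(u,(q-1)t\big),\qquad E'=\exp\big(u',(q-1)t'\big),\qquad
q=e^{\pm\ad_w},$$
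and $u,t,u',t'$ are null colors. The sign in $q$ depends only on
conventions.
\end{prop}

\begin{proof}
Choose a dotted presentation of $L\cup K$, color $K$ by $w$, and put
$\mu_0=U_A^{-1}\chi^{-1}Z(L^\nu\cup K)$. Replace $K$ by two pairs of
antiparallel strands, and insert a copy of $\Theta$ in each pair at the
dot of $K$. We obtain a surgery link $L'$ for $M[K]$.

By the definition of $\chi$, the Kontsevich integral of $L\cup K$ is
recovered by pairing $\mu_0$, along $w$, with the exponential $e^w$ of
a $w$--leg attached to the strand of $K$. By (K2), passing to the cable
replaces $e^w$ by $e^w\otimes e^{-w}\otimes e^w\otimes e^{-w}$. So the
component formed by the cap and the cup of one copy of $\Theta$ carries
the legs of the cap, conjugated by $e^{\pm w}$, followed by the legs of
the cup. Conjugation applies $e^{\mp\ad_w}$ to each leg. For a suitable
position of the dots, therefore,
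$$z(L')=\langle\mu_0,\beta\beta'\rangle_w,\qquad
\beta=m_a^{a_1a_2}\,\theta(q^{-1}a_1,a_2,b).$$
Here and below a prime denotes a second copy, in which all colors
except $w$ are primed.

Now consider
$$H=e^{-(u,t)}\,m_a^{a_1a_2}\Big(e^{(a_1,qt)}\,\theta(u,a_2,b)\Big).$$
This is a Gaussian on $\{a,b,u,t,w\}$, with strut part
$$\exp\big(-(u,t)+(a,t)\pm(b,u-a)\big).$$
So $\{u,t\}$ and $\{a,b\}$ are both unimodular. Integration over
$\{u,t\}$ glues the $u$--legs of $\theta$ to the $t$--legs of
$e^{(a_1,qt)}$, and gives $\beta$. Substituting $qt$ for $t$ in Lemma
\ref{lem_identity}, we find that integration over $\{a,b\}$ gives
$U_+U_-E$.

No strut of $H$ has a $w$--leg. Hence $\langle\mu_0,HH'\rangle_w$ is a
Gaussian, and the pairing along $w$ commutes with these integrations.
By Lemmas \ref{lem_dots} and \ref{lem_fubini},
$$v(M[K])=W\big(\langle\mu_0,\beta\beta'\rangle_w\big)
=W\big(\langle\mu_0,HH'\rangle_w\big)
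=W\big(\langle\mu,EE'\rangle_w\big),$$
where $\mu=(U_+U_-)^2\mu_0$.
\end{proof}

\subsection{Removing the handles}

\begin{proof}[Proof of Theorem \ref{thm_seifert}]
Every diagram in $E'-1$ has a $w$--leg and no $u$--legs. In each of
them recolor one $w$--leg by $u$, and call the resulting series $C$.
Replacing the $u$--leg of $C$ by $w$ gives back $E'-1$. On the other
hand, replacing a $u$--leg of $E$ by $w$ gives zero, because
$$(w,(q-1)t)=((q^{-1}-1)w,t)=0.$$
So \eqref{eq_leibniz} gives
$$\dv_u\big((*,w)\,EC\big)=E\,(E'-1).$$
Pair both sides with $\mu$ along $w$. The field becomes $\gamma_A\xi$,
where the only struts of $\xi$ are the $(*,x)$ with $x\in X$. By
Proposition \ref{prop_model} and Lemma \ref{lem_parts}(c),
$$v(M[K])=W\big(\langle\mu,E\rangle_w\big)=W(\gamma_AF).$$
Here the set of colors is still $X\cup\{u,t,u',t'\}$. The series $F$
has constant term 1, no struts, and no $u'$--legs.

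Let $D$ be a non-empty diagram in $F$. If $D$ has a leg, of color $x$
say, recolor this leg by $u'$ and multiply by $(*,x)$. If $D$ has no
legs, cut an edge and color the two ends by $*$ and $u'$. In both cases
we obtain a $u'$--admissible field with divergence $D$. By Lemma
\ref{lem_parts}(c) again,
$$v(M[K])=W(\gamma_A).$$
This does not depend on $K$. If $K$ is a 0--framed unknot in a ball,
the two Bing doubles form a trivial link, and $M[K]=M\#\,\#^4(\SxS)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The manifolds $M[K]$ and $M\#\,\#^4(\SxS)$ have surgery presentations
with the same linking matrix, so they are Y--equivalent. By Theorem
\ref{thm_seifert} we may thus assume that both manifolds contain
non-separating spheres. Write them as $M\#(\SxS)$ and $M'\#(\SxS)$.
Then $M$ and $M'$ have isomorphic first homology and linking pairing,
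and are Y--equivalent by Matveev's theorem. Now apply Theorem
\ref{thm_sphere}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Parts (a)--(c) are special cases of the theorem. Every Y--equivalence
class with $b_1\ge r$ contains a manifold $M\#\,\#^r(\SxS)$, as one
sees by splitting a zero block off a linking matrix. For $r=1$, take
its connected sums with copies of a hyperbolic integer homology sphere.

For $r=4$, choose a knot in $M$ with hyperbolic exterior \cite{My}, and
let $K_j$ be its connected sum with $j$ figure-eight knots, with any
framing. The manifold $M[K_j]$ is a union of two irreducible manifolds
along an incompressible torus, so it is aspherical. Its torus
decomposition contains $j$ figure-eight knot exteriors, so its
simplicial volume tends to infinity with $j$.
\end{proof}

\section{Invariants with torsion coefficients}\label{sec_torsion}

\subsection{Quantum invariants}
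Let $p\ge5$ be a prime, let $\zeta$ be a primitive $p$--th root of
unity, and put $\pi=\zeta-1$. Let $\tau_p(M)\in\Z[\zeta]$ be the
quantum $SO(3)$ invariant, normalized as in \cite{CM}. It is
multiplicative under connected sum, and $\tau_p(\SxS)\ne0$. We use two
further facts from \cite[Section 4]{CM}.
\begin{itemize}
\item[(Q1)] Let $L\subset S^3$ be a framed link with $l$ components.
Then $\tau_p(S^3_L)=c\,J(L)$. Here $J(L)$ is a fixed
$\Z[\zeta]$--linear combination of colored Jones polynomials evaluated
at $\zeta$. The factor $c$ depends only on the linking matrix, and has
$\pi$--adic valuation at least $-pl$.
\item[(Q2)] For each $N$ there is an $r$ with the following property.
Let $O\subset M$ be an algebraically split link of at least $r$
null-homologous, $\pm1$--framed components. Then $\pi^N$ divides
$\tau_p([M,O])$, where $[M,O]$ is the alternating sum over sublinks.
\end{itemize}
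Statement (Q2) says that $\tau_p$ modulo $\pi^N$ has finite type in the
sense of Cochran and Melvin. We transfer this to Y--graphs by the
method of \cite[Section 5]{GGP}.

\begin{lem}\label{lem_quantum}
On each Y--equivalence class, $\tau_p$ modulo $\pi^N$ is a finite type
invariant.
\end{lem}

\begin{proof}
Fix $M=S^3_L$ in the class, and let $G\subset S^3\smallsetminus L$ be a
Y--link with $n$ components. Crossing changes and framing twists turn
$G$ into a Y--link $G_0$ which, if $L$ is ignored, consists of standard
Y--graphs in $n$ disjoint balls. As in \cite[Lemma 5.3]{GGP}, these
changes are undone by surgery on a trivial $\pm1$--framed link $O$,
whose components bound discs missing $L$. Then
$$[M,G]=[M_O,G_0]=\sum_{O'\subset O}(-1)^{|O'|}[M,O',G_0],$$
where the last bracket is the alternating sum over sublinks of both
$O'$ and $G_0$.

Surgery on Y--graphs preserves homology classes and linking numbers.
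So if $|O'|\ge r$, then $\pi^N$ divides $\tau_p([M,O',G_0])$ by (Q2).

Suppose that $|O'|<r$, and fix $O''\subset O'$. Surgery on a component
of $G_0$ preserves the ball which contains it, and modifies
$L\cup O''$ by crossing changes inside this ball. The linking matrix
stays the same. The alternating sum over sublinks of $G_0$ therefore
lies in the $n$--th term of the Vassiliev filtration, on which $J$ is
divisible by $\pi^n$. By (Q1), the valuation of $\tau_p([M,O',G_0])$ is
at least $n-p(|L|+r)$. This is at least $N$ when $n$ is large.
\end{proof}

\subsection{Torsion in the filtration}

\begin{proof}[Proof of Theorem \ref{thm_torsion}]
Put $\delta=P\#(\SxS)-\SxS$. The projection to
$(\cF_0/\cF_n)\otimes\Q$ is a rational finite type invariant. By
Theorem \ref{thm_sphere} it kills $\delta$, so $\delta$ has finite
order in $\cF_0/\cF_n$.

By a theorem of Murakami \cite{Mu},
$\tau_p(P)\equiv1\pm6\pi\pmod{\pi^2}$. Hence
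$\tau_p(\delta)=(\tau_p(P)-1)\,\tau_p(\SxS)$ is non-zero, and it
remains non-zero in the finite $p$--group $\Z[\zeta]/(\pi^N)$ for some
$N$. By Lemma \ref{lem_quantum}, the map from $\cF_0$ to this group
factors through $\cF_0/\cF_n$ for all large $n$. So $p$ divides the
order of $\delta$.
\end{proof}

\begin{rem}
In both halves of the proof of Theorem \ref{thm_main}, an exact
symmetry of the integrand is supplied by an essential sphere or torus.
It is natural to ask whether a condition on the fundamental group is
enough. For example, let $g\ge2$, and let $M$ be obtained by 0--surgery
on a boundary link of $g$ components in $S^3$. Does $M$ have the same
rational finite type invariants as $\#^g(\SxS)$? A positive answer
would give hyperbolic examples.
\end{rem}

\end{document}
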